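\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\newtheorem{defi}{Definition}[section]
\newtheorem{lemm}{Lemma}[section]
\newtheorem{theo}{Theorem}[section]
\newtheorem{coro}{Corollary}[section]
\newcommand{\bbox}{\nolinebreak\hfill$\blacksquare$\medbreak\par}
\newcommand{\iN}{\mathbin{\lrcorner}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\im}{\operatorname{im}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\step}[1]{\medskip\noindent{\em #1} --- }

\title{An optimal bound for the observable forms\\ of a multisymplectic manifold}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
H\'elein and Kouneiher proved that observable and algebraic observable $(n-1)$-forms coincide on the Lepage--Dedecker manifold $\Lambda^nT^*\cN$. We show that this is one equality case of an inequality valid on every multisymplectic manifold. If $s_1,\dots,s_n$ are the Cartan characters of the Hamilton equation at a point, then the space of copolar $n$-forms there has dimension at most $s_1+n-1+\sum_{i=2}^n\binom{s_i+i-2}{i}$. The bound is attained for all possible values of the characters and of the dimension. It follows that the two kinds of observables coincide for generic multisymplectic forms. For $n\geq2$ they can differ in dimension $N$ if and only if $N\geq n+7$ and $(n,N)\neq(2,10)$. We also prove that, for the characters of a theory with at least two fields, equality forces the linear type of a Lepage theory.
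\end{abstract}

\section{Introduction}
\subsection{Presentation}
In the covariant Hamiltonian approach, a variational problem in $n$ variables is encoded by a manifold $\cM$, a closed non degenerate $(n+1)$-form $\Omega$ and a function ${\cal H}$. Its solutions are the $n$-dimensional submanifolds which have at each point a tangent $n$-vector $X$ with
\begin{equation}\label{ham}
X\iN\Omega=(-1)^nd{\cal H}.
\end{equation}
For maps from $\R^n$ to $\R^k$, for instance, one may take the Lepage--Dedecker manifold $\Lambda^nT^*\R^{n+k}$, or its de Donder--Weyl submanifold, on which $\Omega=de\wedge\omega+dp^\mu_i\wedge dy^i\wedge\omega_\mu$. Here $\omega=dx^1\wedge\dots\wedge dx^n$ and $\omega_\mu=\partial_\mu\iN\omega$.

When $n\geq2$, equation (\ref{ham}) does not determine $X$. H\'elein and Kouneiher \cite{HK,HK2} therefore call an $n$-form $a$ at $m\in\cM$ {\em copolar} if $a(X)$ depends only on $X\iN\Omega$, for $X$ in some dense open set of decomposable $n$-vectors. Copolar forms make up a vector space $P_m$, which contains $P^0_m:=T_m\cM\iN\Omega$. An $(n-1)$-form $F$ is {\em observable} if $dF_m\in P_m$ for all $m$, and {\em algebraic observable} if $dF_m\in P^0_m$ for all $m$. The manifold is {\em pataplectic} if these two classes agree.

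They proved that open subsets of $\Lambda^nT^*\cN$ are pataplectic \cite[Theorem 4.2]{HK}, and that the de Donder--Weyl manifold is not when $n,k\geq2$. Their proof uses the canonical coordinates of $\Lambda^nT^*\cN$. These results are reviewed in \cite{Vey}, and related classes of forms with a well defined evolution are studied in \cite{LI}. To our knowledge the size of $P_m$ has not been estimated for a general form $\Omega$. We address four questions:
\begin{enumerate}
\item how large can $P_m$ be?
\item for which degrees and dimensions can the two notions differ?
\item what happens in the other Lepage theories?
\item in what sense is the Lepage--Dedecker theory unique?
\end{enumerate}

(i) We attach to $\Omega_m$ the Cartan characters $s=(s_1,\dots,s_n)$ of the linearization of (\ref{ham}) at a generic $X$ (Section 2.1). Our main result, Theorem \ref{main}, is that at every point of every multisymplectic manifold of dimension $N$,
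\begin{equation}\label{ineq}
s_1+\dots+s_n\ \leq\ N\ \leq\ \dim P_m\ \leq\ B(s):=s_1+n-1+\sum_{i=2}^n\binom{s_i+i-2}{i}.
\end{equation}
Only the last inequality requires work. It is optimal in the whole range: Theorem \ref{sharp} determines all pairs $(s,N)$ which occur, and gives for each of them a form with $\dim P_m=B(s)$.

(ii) The two ends of (\ref{ineq}) are equal when $s_2\leq2$. This holds for a generic form, so the coincidence of the two notions is the rule and is not peculiar to $\Lambda^nT^*\cN$ (Corollary \ref{generic}). We also find that a non pataplectic manifold exists if and only if $N\geq n+7$ and $(n,N)\neq(2,10)$ (Theorem \ref{small}).

(iii) Let $\dim\cN=n+k$. All Lepage theories $\cM\subset\Lambda^nT^*\cN$ which are transverse to a pseudofiber direction have the characters $(2k+2,k+1,\dots,k+1)$, and then $B(s)$ is exactly $\dim\Lambda^nT^*\cN$. Hence (\ref{ineq}) contains the theorem of H\'elein and Kouneiher. It also shows that in each of these theories all copolar forms are restrictions of algebraic ones (Theorem \ref{lepage}).

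(iv) Conversely, if a form has these characters with $k\geq2$ and $\dim P_m=B(s)$, then it has the linear type of a Lepage theory (Theorem \ref{rigid}). In particular the Lepage--Dedecker form is the only one of maximal dimension with these characters. The characterizations of canonical forms in \cite{Martin,FG} start from a distinguished isotropic subspace. Here the existence of such a subspace is the conclusion.

The condition $N=B(s)$ is sufficient for $P_m=P^0_m$, but Example 2 shows that it is not necessary. We do not classify the extremal forms for other values of $s$.

Some of the tools are classical. The count in Section 3.2 is a skew-symmetric version of the one in Cartan's test \cite{BCG}, combined with the prolongation property of fundamental forms \cite{GH}. Identity (\ref{iso}) is the maximal rank argument of \cite{DV}. By itself the count gives a weaker bound, which does not imply the theorem of \cite{HK}. The optimal one comes from Lemmas \ref{GN} and \ref{noh}, the first of which is modelled on the identities of Gordan and Noether for polynomials with vanishing Hessian \cite{GN}. For $n=2$, the inequality $N\leq B(s)$ resembles Atkinson's bound for spaces of matrices of bounded rank \cite{At}.

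\subsection{Notations}
We assume $n\geq2$, since the two notions trivially agree for $n=1$. Most arguments take place at one point $m$. We write $V=T_m\cM$ and $N=\dim V>0$, and we drop the index $m$. By non degeneracy $\dim P^0=N$. A 2-form $\sigma$ is also viewed as the map $\eta\mapsto\sigma(\eta,\cdot)$, whose image is the annihilator $(\ker\sigma)^\perp$. A subspace $T$ is {\em isotropic} for a form if inserting any two vectors of $T$ in the form gives zero. We set $|s|=s_1+\dots+s_n$.

\section{The characters of a multisymplectic form}
\subsection{Definitions}
A {\em frame} is an element $x=(v_1,\dots,v_n)$ of $V^n$. We view $n$-forms as polynomial functions of $x$, and we set
\[
h=\Phi(x):=\Omega(\cdot,v_1,\dots,v_n),\qquad
\sigma_i(\eta,w):=\Omega(\eta,v_1,\dots,v_{i-1},w,v_{i+1},\dots,v_n).
\]
Up to sign $h$ is $X\iN\Omega$, where $X=v_1\wedge\dots\wedge v_n$. Let $K_i:=\ker\sigma_i$. Then
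\[
d\Phi_x(w_1,\dots,w_n)=\sum_i\sigma_i(\cdot,w_i),\qquad \sigma_iv_i=-h,\qquad v_j\in K_i\ \ (j\neq i).
\]

\begin{defi}
Let $\rho_j$ be the maximum over all frames of the codimension of $K_1\cap\dots\cap K_j$, and let $\rho_0=0$. The {\em characters} of $\Omega$ are $s_j:=\rho_j-\rho_{j-1}$. A frame is {\em regular} if $h\neq0$ and $\bigcap_{i\in I}K_i$ has codimension $\rho_{|I|}$ for every $I\subset\{1,\dots,n\}$.
\end{defi}
Regular frames form a non empty Zariski open set, which is stable under permutations. On this set $\Phi$ has constant rank $\rho_n=|s|\leq N$.

We shall often freeze $v_3,\dots,v_n$. We then write
\[
u=v_1,\quad v=v_2,\quad \Omega'=\Omega(\cdot,\cdot,\cdot,v_3,\dots,v_n),\quad K_u=K_2,\quad K_v=K_1,\quad L=K_u\cap K_v.
\]
Thus $K_u=\ker(u\iN\Omega')$, $K_v=\ker(v\iN\Omega')$ and $h=\Omega'(u,v,\cdot)$.

\begin{lemm}\label{char}
At a regular frame we have
\begin{equation}\label{iso}
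\Omega'(K_u,K_u,\cdot)=\Omega'(K_v,K_v,\cdot)=0.
\end{equation}
The characters satisfy
\begin{equation}\label{adm}
s_1\hbox{ is even},\qquad s_1\geq2s_2,\qquad s_2\geq s_3\geq\dots\geq s_n\geq1.
\end{equation}
If $s_1=2s_2$, then $\sigma_j(K_i)=\im\sigma_i\cap\im\sigma_j$ for $i\neq j$ at every regular frame.
\end{lemm}
{\em Proof} --- The 2-forms $(u+tw)\iN\Omega'$ have constant rank $s_1$ for small $t$. Hence each $\kappa\in K_u$ extends to a smooth curve $\kappa_t$ in their kernels. For $\kappa'\in K_u$, differentiating $\Omega'(u+tw,\kappa_t,\kappa')=0$ gives $\Omega'(w,\kappa,\kappa')=0$. The same argument applies to $K_v$, which proves (\ref{iso}).

In particular $\sigma_2(K_1)\subset K_1^\perp=\im\sigma_1$. So $\sigma_2(K_1)$, of dimension $s_2$, lies in $\im\sigma_1\cap\im\sigma_2$, of dimension $2s_1-\rho_2=s_1-s_2$. This gives $s_1\geq2s_2$ and the last assertion. The number $s_1$ is the rank of a 2-form. Finally
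\[
s_{j+1}=\dim\sigma_{j+1}(K_1\cap\dots\cap K_j)\leq\dim\sigma_{j+1}(K_1\cap\dots\cap K_{j-1})=s_j,
\]
and the first of these two spaces contains $h$. \bbox

\subsection{Infinitesimally copolar forms}
\begin{defi}
We denote by $Q$ the space of $n$-forms $a$ such that the differential $da_x$ of the function $a$ on $V^n$ vanishes on $\ker d\Phi_x$ at every regular frame $x$.
\end{defi}
Equivalently, for each regular $x$ there is a $\xi\in V$ such that $x$ is a critical point of $a-\xi\iN\Omega$. By continuity it is enough to check the condition on a dense set of regular frames.

We have $P^0\subset P\subset Q$. Indeed $x\mapsto X$ is a continuous open map from the regular frames to the decomposable $n$-vectors. A copolar form is therefore constant on the fibers of $\Phi$ in a dense open set of regular frames, and these fibers have tangent spaces $\ker d\Phi_x$.

\section{The number of copolar forms}
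\subsection{An isotropy property}
Let $x$ be a regular frame, and freeze $v_3,\dots,v_n$. We define
\[
\cS(x):=\{b=a(\cdot,\cdot,v_3,\dots,v_n)\ /\ a\in Q,\ b(u,\cdot)=b(v,\cdot)=0\}.
\]
For a subspace $E\subset V^*$ we set
\[
T_u(E):=\{\eta\in K_u/\,\Omega'(\eta,v,\cdot)\in E\},\qquad
T_v(E):=\{\eta\in K_v/\,\Omega'(\eta,u,\cdot)\in E\},
\]
and $T(E):=T_u(E)+T_v(E)$.

Let $b\in\cS(x)$ and let $(u,v)$ vary slightly. Consider the linear system in $\xi$ which says that
\[
\beta:=b-\xi\iN\Omega'
\]
has $u$ and $v$ in its kernel. It is solvable by the definition of $Q$, and it has constant rank $\rho_2$. We choose a smooth solution $\xi(u,v)$ which vanishes at the initial point. Then $\beta(u,v)\in\cS(u,v,v_3,\dots,v_n)$.

\begin{lemm}\label{GN}
Let $b\in\cS(x)$. Then\\
(i) $\im b\subset\sigma_1(K_2)\cap\sigma_2(K_1)$, and $T(\im b)$ is spanned by $L$ and the first derivatives of $\xi$ at the initial point;\\
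(ii) $T(\im b)$ is isotropic for $\Omega'$;\\
(iii) $h\notin\im b$.
\end{lemm}
{\em Proof} --- Let $D$ be the derivative with respect to $v$ in a direction $w$. Applying $D$ to $\beta(u,\cdot)=\beta(v,\cdot)=0$ we get
\begin{equation}\label{der}
D\xi\in K_u,\qquad \beta(w,\cdot)=\Omega'(D\xi,v,\cdot).
\end{equation}
There are similar relations with $u$ and $v$ exchanged. Together they prove (i).

By (\ref{der}) and (\ref{iso}) we have $\beta(w,K_u)=0$ for all $w$, and likewise $\beta(w,K_v)=0$. Hence the identity $\beta(D\xi,\cdot)=0$ holds near the initial point, for every constant direction $D$ in the variables $(u,v)$. We differentiate it in another constant direction $D'$:
\[
\beta(D'D\xi,\cdot)=\Omega'(D'\xi,D\xi,\cdot).
\]
The left hand side is symmetric in $D,D'$ and the right hand side is skew-symmetric, so both vanish. Moreover (\ref{iso}) gives $\Omega'(L,K_u+K_v,\cdot)=0$. This proves (ii).

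If $h$ were in $\im b$, then $u$ and $v$ would belong to $T(\im b)$, and (ii) would give $h=0$. \bbox

\subsection{The inequality}
Fix a regular frame $x$. For $a\in\Lambda^nV^*$ and $I\subset\{1,\dots,n\}$, let $a_I$ be the $|I|$-form obtained by putting $v_i$ in the $i$-th slot of $a$ for all $i\notin I$. With $w_I=(w_i)_{i\in I}$, the Taylor expansion of $a$ at $x$ reads
\[
a(v_1+w_1,\dots,v_n+w_n)=\sum_Ia_I(w_I).
\]
We filter $Q$ by the order of vanishing at $x$:
\[
Q_j:=\{a\in Q/\ a_I=0\hbox{ whenever }|I|<j\}.
\]
Clearly $Q_{n+1}=0$. If $a\in Q_j$ and $|I|=j$, then $v_i\iN a_I=0$ for all $i$. For $i\in I$ this holds because $a_{I\setminus\{i\}}=0$, and for $i\notin I$ it holds because $a$ is alternating.

\begin{lemm}\label{noh}
Let $a\in Q_j$ and $|I|=j\geq2$. If $a_I=h\wedge c$ for some form $c$, then $a_I=0$.
\end{lemm}
{\em Proof} --- We may assume that $I=\{1,\dots,j\}$. If $h\wedge c\neq0$, choose $e_2,\dots,e_j\in\ker h$ with $c(e_2,\dots,e_j)=1$. The 2-form $b:=a_I(\cdot,\cdot,e_3,\dots,e_j)$ has $u$ and $v$ in its kernel and $h$ in its image. For small $t$ the frame
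\[
x_t=(u,v,v_3+te_3,\dots,v_j+te_j,v_{j+1},\dots,v_n)
\]
is regular. Let $\Omega'_t$ be the corresponding 3-form. Since $a\in Q_j$, inserting the last $n-2$ vectors of $x_t$ in $a$ gives exactly $t^{j-2}b$. So $b\in\cS(x_t)$ for $t\neq0$.

We keep the notation $h=\Phi(x)$. By Lemma \ref{GN}, for $t\neq0$ the two systems
\[
\Omega'_t(\eta,u,\cdot)=0,\quad \Omega'_t(\eta,v,\cdot)=h
\qquad\hbox{and}\qquad
\Omega'_t(\eta',u,\cdot)=h,\quad \Omega'_t(\eta',v,\cdot)=0
\]
are solvable, and all their solutions satisfy $\Omega'_t(\eta,\eta',\cdot)=0$. These systems have rank $\rho_2$ for all small $t$, including $t=0$. Hence their solutions of least norm converge, as $t\to0$, to solutions $\eta\in u+L$ and $\eta'\in-v+L$ of the systems at $t=0$. Using (\ref{iso}) we obtain $0=\Omega'(\eta,\eta',\cdot)=-h$, a contradiction. \bbox

\begin{theo}\label{main}
At every point of a multisymplectic manifold,
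\[
|s|\leq N\leq\dim P\leq\dim Q\leq B(s)=s_1+n-1+\sum_{i=2}^n\binom{s_i+i-2}{i}.
\]
\end{theo}
{\em Proof} --- Only the last inequality remains to be proved. The space $Q_2$ is the kernel of $a\mapsto da_x$, so $\dim Q/Q_2=|s|$. We fix $j\geq2$ and estimate $Q_j/Q_{j+1}$.

\step{Step 1}Let $a\in Q_j$. By the constant rank theorem, $a$ is a smooth function of $\Phi$ near $x$. Its lowest Taylor term $\sum_{|I|=j}a_I(w_I)$ is therefore invariant under translations by $\ker d\Phi_x$.

Let $|I'|=j-1$, and choose vectors $e=(e_l)_{l\in I'}$. We differentiate this Taylor term with respect to $w_l$ in the direction $e_l$, for each $l\in I'$. The result is a linear form on $V^n$ which vanishes on $\ker d\Phi_x$. So it is equal to $\sum_l\sigma_l(\eta,w_l)$ for some $\eta\in V$. This means that
\begin{equation}\label{prol}
\sigma_l\eta=0\quad(l\in I'),\qquad \sigma_l\eta=\pm a_{I'\cup\{l\}}(e,\cdot)\quad(l\notin I').
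\end{equation}

\step{Step 2}We order the subsets with $j$ elements by declaring $J<I$ if the largest element of their symmetric difference is in $I$. Suppose that $a\in Q_j$ and that $a_J=0$ for all $J<I$. Let $i=\max I$ and $I'=I\setminus\{i\}$. If $l<i$ and $l\notin I'$, then $I'\cup\{l\}<I$. So (\ref{prol}) shows that $\eta\in K_1\cap\dots\cap K_{i-1}$, and that
\[
a_I(e,\cdot)\in E_i:=\sigma_i(K_1\cap\dots\cap K_{i-1}).
\]
Since $e$ is arbitrary, $a_I\in\Lambda^jE_i$. The space $E_i$ has dimension $s_i$ and contains $h$. By Lemma \ref{noh}, the image of $a_I$ in $\Lambda^j(E_i/\R h)$ vanishes only if $a_I=0$. Hence the possible forms $a_I$ span a space of dimension at most $\binom{s_i-1}{j}$.

\step{Conclusion}There are $\binom{i-1}{j-1}$ subsets with $j$ elements and maximum $i$. Therefore
\begin{equation}\label{count}
\dim Q\leq|s|+\sum_{i=2}^n\sum_{j=2}^i\binom{i-1}{j-1}\binom{s_i-1}{j}.
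\end{equation}
By Vandermonde's identity the inner sum is $\binom{s_i+i-2}{i}-(s_i-1)$. So the right hand side of (\ref{count}) equals $B(s)$. \bbox

\subsection{The inequality is optimal}
\begin{theo}\label{sharp}
There is a multisymplectic form in dimension $N$ with characters $s$ if and only if $s$ satisfies (\ref{adm}) and $|s|\leq N\leq B(s)$. For each such pair $(s,N)$ there is a form with constant coefficients on $\R^N$ for which $\dim P=B(s)$.
\end{theo}
{\em Proof} --- The conditions are necessary by Lemma \ref{char} and Theorem \ref{main}. Assume that they hold. Set $k_i=s_i-1$ for $i\geq2$, set $k=k_1=k_2$, and write $s_1=2k+2+2r$.

\step{Step 1 --- The model}Let $U=\R^{n+k}$, with coordinates $x^1,\dots,x^n$, $y^1,\dots,y^k$. Let $I\subset\{1,\dots,n\}$ and $J\subset\{1,\dots,k\}$ have the same cardinality. We denote by $\omega_I^J$ the form obtained from $\omega$ by replacing the $dx^i$, $i\in I$, by the $dy^l$, $l\in J$, in increasing order. Let $\cV_{\max}$ be spanned by $\omega$ and the $\omega_I^J$ with $I\neq\emptyset$ and $\max J\leq k_{\max I}$. Let $\cV_{\min}\subset\cV_{\max}$ be spanned by $\omega$ and the $\omega_i^l$ with $l\leq k_i$. Counting as in (\ref{count}), we find
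\[
n+k+2r+\dim\cV_{\min}=|s|,\qquad n+k+2r+\dim\cV_{\max}=B(s).
\]
Choose an intermediate space $\cV$ of dimension $N-n-k-2r$, spanned by some of the above forms, which we denote by $\varphi^A$. Let $p_A$ be the corresponding coordinates on $\cV$, and let $\varpi$ be a symplectic form on $\R^{2r}$. On $V=U\oplus\cV\oplus\R^{2r}$ we put
\[
\Omega=\sum_Adp_A\wedge\varphi^A+\varpi\wedge dx^2\wedge\dots\wedge dx^n.
\]
We have $\varphi\iN\Omega=\varphi$ for $\varphi\in\cV$. Suppose that $\xi\iN\Omega\in\Lambda^nU^*$. Then the $U$-component of $\xi$ annihilates $\omega$ and all the $\omega_1^l$, so it is zero. The $\R^{2r}$-component is then zero as well. Thus $\Omega$ is non degenerate, and $P^0\cap\Lambda^nU^*=\cV$.

\step{Step 2 --- Copolar forms}Consider a frame on which $\omega\neq0$. Let $G$ be the $n\times n$ matrix of its $x$-components, and let $MG$ be the $k\times n$ matrix of its $y$-components. Each basis form of $\cV_{\max}$ equals $\det G$ times a minor of $M$. Since the $k_i$ are non increasing, this minor involves only entries $M_{li}=\omega_i^l/\omega$ with $l\leq k_i$. These entries and $\det G$ are determined by $\Phi$. Hence $\cV_{\max}\subset P$, and
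\[
\dim P\geq N+\dim\cV_{\max}-\dim\cV=B(s).
\]

\step{Step 3 --- Characters}Let $e$ and $p_i^l$ be the coordinates attached to $\omega$ and $\omega_i^l$. At the frame $v_i=\partial/\partial x^i$ we have
\[
\sigma_i=de\wedge dx^i+\sum_{l\leq k_i}dp_i^l\wedge dy^l+\delta_{i1}\varpi.
\]
It follows that $\rho_j\geq s_1+\dots+s_j$.

For the reverse inequality take any frame with $\omega\neq0$, and vary only its first $j$ vectors. Each row of $M$ then varies, to first order, in the span of the first $j$ rows of $G^{-1}$. In row $l$ only $c_l:=\#\{i/\,k_i\geq l\}$ entries are used. So the differential of $(\varphi^A)_A$ with respect to $v_1,\dots,v_j$ has rank at most
\[
1+\sum_l\min(j,c_l)=1+k_1+\dots+k_j.
\]
Hence $K_1\cap\dots\cap K_j$ contains a subspace of $\cV$ of at most this codimension in $\cV$. It also contains $v_{j+1},\dots,v_n$, which are independent modulo $\cV$. Its codimension in $V$ is thus at most $k+2r+j+1+k_1+\dots+k_j=s_1+\dots+s_j$.

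So $\Omega$ has characters $s$, and Theorem \ref{main} gives $\dim P=B(s)$. \bbox

\section{When algebraic and non algebraic observable forms coincide}
\subsection{Generic forms}
The spaces $P^0_m$ form a subbundle of $\Lambda^nT^*\cM$. By continuity, $\cM$ is pataplectic as soon as $P_m=P^0_m$ on a dense set of points.

\begin{coro}\label{generic}
We have $P=P^0$ if $N=B(s)$. This is the case if $s_2\leq2$, and in particular if $s_1\geq N-n$. The last condition defines a non empty Zariski open subset of $\Lambda^{n+1}V^*$. On a compact manifold, the pataplectic forms are residual, for the ${\cal C}^\infty$ topology, among the multisymplectic forms of any given cohomology class.
\end{coro}
{\em Proof} --- The first assertion follows from Theorem \ref{main}. If $s_2\leq2$ the double sum in (\ref{count}) vanishes, so $|s|=N=B(s)$. If $s_1\geq N-n$, then $|s|\leq N$ gives $s_2\leq N-s_1-(n-2)\leq2$. The condition $s_1\geq N-n$ is Zariski open. It holds for $dx^1\wedge\dots\wedge dx^{n-1}\wedge\varpi$, where $\varpi$ is a 2-form of maximal rank in the remaining variables.

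At a given point, $\Omega+d\alpha$ therefore satisfies this condition for an open dense set of $n$-forms $\alpha$. We intersect these sets over a countable dense set of points. \bbox

\subsection{The exact range of dimensions}
\begin{theo}\label{small}
Let $n\geq2$. There is a non pataplectic manifold of dimension $N$ with a multisymplectic $(n+1)$-form if and only if $N\geq n+7$ and $(n,N)\neq(2,10)$.
\end{theo}
{\em Proof} --- On a non pataplectic manifold we have $|s|\leq N<B(s)$ at some point. Then $s_2\geq3$, and (\ref{adm}) gives $N\geq6+3+(n-2)=n+7$. If $(n,N)=(2,10)$, the only possibility is $s=(6,3)$. It is excluded because $B(6,3)=10$.

Conversely, let $(n,N)$ be in the stated range. We choose $s$ as follows:
\[
\begin{array}{ll}
(N-n-1,3,1,\dots,1)&\hbox{if $N-n$ is odd},\\
(N-n-2,3,2,1,\dots,1)&\hbox{if $N-n$ is even and $n\geq3$},\\
(N-4,4)&\hbox{if $N$ is even and $n=2$}.
\end{array}
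\]
In each case (\ref{adm}) holds and $|s|=N<B(s)$. Theorem \ref{sharp} gives a constant form on $\R^N$ with $P\neq P^0$. A primitive of a constant form in $P\setminus P^0$ is observable and is not algebraic observable. \bbox

\section{The study of Lepage theories}
\subsection{Submanifolds of $\Lambda^nT^*\cN$}
Let $\dim\cN=n+k$ with $k\geq1$. Let $\cM\subset\Lambda^nT^*\cN$ be a submanifold whose projection to $\cN$ is a submersion, and give it the restriction of the canonical form. At $m=(q,p)$ we set $U=T_q\cN$. We denote by $\cV\subset\Lambda^nU^*$ the kernel of $V\to U$, and we pull back forms from $U$ to $V$. Then $\varphi\iN\Omega=\varphi$ for $\varphi\in\cV$.

The cone $D^n$ of decomposable $n$-vectors of $U$ has, at $X\neq0$, a tangent space $T_XD^n$ of dimension $nk+1$. Its annihilator is the direction of the pseudofibers of \cite{HK}. We say that $\cM$ is {\em transverse} at $m$ if the restriction map $\cV\to(T_XD^n)^*$ is onto for some $X\neq0$. It is then onto for generic $X$.

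\begin{theo}\label{lepage}
If $\cM$ is transverse at $m$, then $\Omega_m$ is non degenerate and
\begin{equation}\label{rect}
s=(2k+2,k+1,\dots,k+1),\qquad B(s)=n+k+\binom{n+k}{n}.
\end{equation}
Moreover $Q=P^0+\Lambda^nU^*$. Every copolar form at $m$ is thus the restriction of an algebraic copolar form of $\Lambda^nT^*\cN$.
\end{theo}
{\em Proof} --- Take a frame which projects to $(u_1,\dots,u_n)$, with $X=u_1\wedge\dots\wedge u_n$ as in the definition. Let $\eta\in V$ have projection $\bar\eta$. If $\sigma_i(\eta,\cV)=0$, then transversality shows that $\bar\eta$ is in the span of the $u_l$, $l\neq i$. This has two consequences.

First, if $\eta\iN\Omega\in\Lambda^nU^*$, the above applies to all $i$, and so $\bar\eta=0$. Hence $\Omega$ is non degenerate and $P^0\cap\Lambda^nU^*=\cV$.

Second, $K_1\cap\dots\cap K_j$ is the direct sum of the span of $v_{j+1},\dots,v_n$ and of the space of those $\varphi\in\cV$ which vanish on
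\[
\sum_{i\leq j}u_1\wedge\dots\wedge u_{i-1}\wedge U\wedge u_{i+1}\wedge\dots\wedge u_n.
\]
This subspace of $T_XD^n$ has dimension $jk+1$. So $\rho_j=(k+j)+(jk+1)=(j+1)(k+1)$, which gives (\ref{rect}).

By transversality again, $\Lambda^nU^*\subset Q$. The subspace $P^0+\Lambda^nU^*$ of $Q$ has dimension $B(s)$, so by Theorem \ref{main} it is all of $Q$. The last assertion follows because $T_m(\Lambda^nT^*\cN)=V+\Lambda^nU^*$. \bbox

\noindent{\bf Example 1} --- If $\cM$ is open in $\Lambda^nT^*\cN$, then $\cV=\Lambda^nU^*$ and $P=P^0$. This is \cite[Theorem 4.2]{HK}. The de Donder--Weyl form is the model of Section 3.3 with $r=0$, all $k_i=k$ and $\cV=\cV_{\min}$. There $P=P^0+\Lambda^nU^*$, which is the pointwise content of \cite[Theorem 4.3]{HK}.

\medskip
\noindent{\bf Example 2} --- Let $n=k=2$, and suppose that $\cV$ is the hyperplane annihilating a bivector $\kappa\neq0$. Transversality holds at $X$ exactly when $X\wedge\kappa\neq0$. We have $N=9$, $B(s)=10$ and $Q=P^0\oplus\R a$, where $a\in\Lambda^2U^*$ satisfies $a(\kappa)\neq0$. If $\kappa\wedge\kappa=0$, then $\cV$ is the de Donder--Weyl subspace. Suppose instead that $\kappa\wedge\kappa\neq0$. We claim that $P=P^0$.

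Indeed, let $X$ be decomposable with $X\wedge\kappa\neq0$, and let
\[
X'=X-2\,\frac{X\wedge\kappa}{\kappa\wedge\kappa}\,\kappa.
\]
Then $X'$ has the same two properties, $X$ and $X'$ agree on $\cV$, and $a(X)\neq a(X')$. Choose frames $x$ and $x'$ of $V$ above them, so that $\Phi(x)-\Phi(x')\in U^*$. Adding $\varphi_1,\varphi_2\in\cV$ to the two vectors of $x'$ changes $\Phi(x')$ by $\varphi_2(\cdot,u'_1)-\varphi_1(\cdot,u'_2)$. By transversality this is an arbitrary element of $U^*$. So we may assume that $\Phi(x)=\Phi(x')$. Since $\Phi$ is a submersion at both frames, every dense open set contains frames arbitrarily close to $x$ and $x'$ with the same image. Hence $a$ is not copolar.

In particular the hypersurface $p_{13}+p_{24}=0$ of $\Lambda^2T^*\R^4$ is pataplectic. The remark in the introduction of \cite{HK2}, that restriction to a submanifold always produces non algebraic observable forms, therefore needs a further hypothesis.

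\subsection{The case of equality}
\begin{theo}\label{rigid}
Let $\Omega$ be any non degenerate $(n+1)$-form on $V$ with characters $(2k+2,k+1,\dots,k+1)$, where $k\geq2$. Suppose that $\dim Q=B(s)$, as is the case if $\dim P=B(s)$. Then $(V,\Omega)$ is isomorphic to a tangent space of a transverse submanifold of $\Lambda^nT^*\R^{n+k}$.

In particular, for these characters $N\leq n+k+\binom{n+k}{n}$, with equality if and only if $\Omega$ is isomorphic to the Lepage--Dedecker form.
\end{theo}
{\em Proof} --- In Steps 1 to 3 we freeze the last $n-2$ vectors of a regular frame, and we construct a subspace of codimension $k+2$ which is isotropic for $\Omega'$. By Lemma \ref{char}, $E_2=\sigma_2(K_1)=\sigma_1(K_2)=\im\sigma_1\cap\im\sigma_2$. This space has dimension $k+1$.

\step{Step 1 --- We have $\cS(x)=\Lambda^2E$ for a complement $E$ of $\R h$ in $E_2$}By Lemma \ref{GN}, $\cS(x)$ lies in $\Lambda^2E_2$ and injects into $\Lambda^2(E_2/\R h)$. This map is onto, because equality in (\ref{count}) forces equality in the estimate for $I=\{1,2\}$. Write $E_2=\R h\oplus\bar E$. Then
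\[
\cS(x)=\{c+h\wedge\lambda(c)/\ c\in\Lambda^2\bar E\}
\]
for a linear map $\lambda:\Lambda^2\bar E\to\bar E$. By Lemma \ref{GN}(iii), $\lambda(\alpha\wedge\alpha')$ is always in the span of $\alpha$ and $\alpha'$. It follows that
\[
\lambda(\alpha\wedge\alpha')=e(\alpha)\alpha'-e(\alpha')\alpha
\]
for some linear form $e$. This is clear for $k=2$. For $k\geq3$, the map $\lambda(\alpha\wedge\cdot)$ preserves every line of $\bar E/\R\alpha$, so it acts there as a scalar $e(\alpha)$. Skew-symmetry gives the formula, and testing with a third independent vector shows that $e$ is linear. We take $E=\{\alpha+e(\alpha)h/\,\alpha\in\bar E\}$.

\step{Step 2 --- A flag}Let $K=E^\perp$, $T_u=T_u(E)$, $T_v=T_v(E)$ and $T=T_u+T_v$. Since $E\subset E_2$, we have $L\subset T\subset K$ and $u,v\in K$. Moreover
\[
\dim V/L=3k+3,\qquad\dim V/K=k,\qquad\dim T/L=2k.
\]
As $h\notin E$, the vectors $u$ and $v$ are independent modulo $T$. So $K=T\oplus\R u\oplus\R v\oplus\R z$ for some $z$. We claim that
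\begin{equation}\label{flag}
\Omega'(T,T,\cdot)=0,\qquad\Omega'(T,K,K)=0.
\end{equation}
Any two elements of $E$ lie in the image of some $b\in\Lambda^2E$. So the first relation follows from Lemma \ref{GN}(ii).

For the second one, note that Step 1 holds at all regular frames. Since $\cS$ and $E$ have constant dimensions, they depend smoothly on $(u,v)$. The family $\beta$ of Section 3.1 takes its values in $\Lambda^2E(u,v)$. Its derivatives $-D\xi\iN\Omega'$ thus lie in $E\wedge V^*$, and they vanish on $K\times K$. Also $L\iN\Omega'\subset\cS(x)=\Lambda^2E$. We conclude by Lemma \ref{GN}(i).

\step{Step 3 --- The isotropic subspace for $\Omega'$}The map $\eta\mapsto\alpha=\Omega'(\eta,v,\cdot)$ identifies $T_u/L$ with $E$. By (\ref{flag}), $\Omega'(\eta,z,\cdot)$ belongs to $E$, and it is zero for $\eta\in L$. We can therefore write it as $J\alpha$, with $J$ an endomorphism of $E$.

Let $w\in V$. The 2-form $(u+tw)\iN\Omega'$ has rank at most $2k+2$, and $T$ is isotropic for it. So the image of $T$ has dimension at most $k+1$. For $t\neq0$ this image is $\Omega'(T_v,u+tw,\cdot)+\Omega'(T_u,w,\cdot)$. Letting $t\to0$ we get
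\[
\dim\big(E+\Omega'(T_u,w,\cdot)\big)\leq k+1.
\]
Evaluating on $v$ and $z$, we see that the vectors $(\alpha(w),(J\alpha)(w))$, $\alpha\in E$, span at most a line. Hence the transpose of $J$ preserves every line of $V/K$, and $J$ is a scalar.

After subtracting a multiple of $v$ from $z$ we thus have $\Omega'(T_u,z,\cdot)=0$. In the same way, subtracting a multiple of $u$ gives $\Omega'(T_v,z,\cdot)=0$, and this preserves the previous relation. So $G=T\oplus\R z$ is isotropic for $\Omega'$, and it has codimension $k+2$.

\step{Step 4 --- Position of these subspaces}For each $(n-2)$-tuple $Z$ which is part of a regular frame, choose such a subspace $G_Z$. It is isotropic for $\Omega_Z:=\Omega(\cdot,\cdot,\cdot,Z)$. No continuity in $Z$ is needed. Given any regular frame and $i\neq j$, let $Z$ be obtained by deleting $v_i$ and $v_j$, and set
\[
A_{ij}=G_Z^\perp,\qquad R_{ij}=A_{ij}\cap v_j^\perp.
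\]
Neither space depends on $v_i$.

The space $G_Z+\R v_j$ is isotropic for $\sigma_i=\pm v_j\iN\Omega_Z$, which has rank $2k+2$. So it has codimension exactly $k+1$ and it is maximal isotropic. Consequently
\[
K_i\subset G_Z+\R v_j,\qquad R_{ij}=\sigma_i(G_Z),\qquad\dim R_{ij}=k+1.
\]
The vectors $v_i$ and $v_j$ are independent modulo $G_Z$. Otherwise, since $G_Z\iN\Omega_Z\subset\Lambda^2A_{ij}$, we would have $\im\sigma_j\subset\im\sigma_i+A_{ij}$, and so $\rho_2\leq2k+3$. It follows that $h=-\sigma_iv_i$ is not in $R_{ij}$. By counting dimensions,
\begin{equation}\label{split}
\im\sigma_i\cap\im\sigma_j=(R_{ij}\cap v_i^\perp)\oplus\R h.
\end{equation}

\step{Step 5 --- The space $R_{ij}$ does not depend on $j$}Let $i,j,l$ be distinct. The space $\sigma_i(K_j\cap K_l)$ has dimension $s_3=s_2$, so it equals both $\sigma_i(K_j)$ and $\sigma_i(K_l)$. By Lemma \ref{char} and (\ref{split}),
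\begin{equation}\label{same}
(R_{ij}\cap v_i^\perp)\oplus\R h=(R_{il}\cap v_i^\perp)\oplus\R h.
\end{equation}
Hence $\dim(R_{ij}\cap R_{il})\geq k-1\geq1$, and $R_{ij}+R_{il}$ is a proper subspace of $\im\sigma_i$. Now we vary $v_i$ alone. For generic $v_i$ the form $h=-\sigma_iv_i$ is not in $R_{ij}+R_{il}$, and then (\ref{same}) gives $R_{ij}\cap v_i^\perp\subset R_{il}$. These hyperplanes span $R_{ij}$, so $R_{ij}=R_{il}$. We denote this space by $R_i$.

\step{Step 6 --- The isotropic subspace for $\Omega$}The space $R_i\subset\im\sigma_i$ annihilates $v_l$ for $l\neq i$, but it does not annihilate $v_i$. Its hyperplane $R_i\cap v_i^\perp=A_{ij}\cap v_i^\perp\cap v_j^\perp$ is the same for all $i$. So $A(x):=R_1+\dots+R_n$ has dimension $n+k$.

We have $A_{ij}=R_i+R_j$, and hence $A(x)=\sum_{j\neq i}A_{ij}$ for each $i$. Thus $A(x)$ does not change when a single vector of the frame is changed, as long as the frame stays regular. Any two regular frames can be joined to a generic third one by such changes. So $A(x)$ is a fixed space $A$. Its annihilator $\cV\subset V$ lies in every $G_Z$. As these $Z$ are dense, $\cV$ is isotropic for $\Omega$.

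\step{Conclusion}Let $U=V/\cV$. Contraction with $\Omega$ identifies $\cV$ with a subspace of $\Lambda^nU^*$. After choosing a complement of $\cV$ and a basis $(\varphi^A)$ of $\cV$, we have
\[
\Omega=\sum_Adp_A\wedge\varphi^A+\psi,\qquad\psi\in\Lambda^{n+1}U^*.
\]
Let $\gamma$ be an $n$-form on $U$ with $d\gamma=\psi$. Then $\Omega$ is the form induced on the submanifold $\{(q,\gamma_q+\varphi)/\,q\in U,\ \varphi\in\cV\}$ of $\Lambda^nT^*U$.

At a generic frame, the kernel of $\cV\to(T_XD^n)^*$ lies in $K_1\cap\dots\cap K_n$, which has codimension $(n+k)+(nk+1)$ in $V$. So this map has rank $nk+1$, and the submanifold is transverse. Finally, if $N=B(s)$ then $\dim Q=B(s)$ by Theorem \ref{main}, and $\cV=\Lambda^nU^*$. The submanifold is then all of $\Lambda^nT^*U$. \bbox

\begin{coro}
Up to linear isomorphism, the de Donder--Weyl form for maps from $\R^2$ to $\R^2$ is the only non degenerate 3-form in dimension at most $10$ for which $P\neq P^0$.
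\end{coro}
{\em Proof} --- Suppose that $P\neq P^0$. As in the proof of Theorem \ref{small}, we have $N=9$, $s=(6,3)$ and $\dim P=10=B(s)$. By Theorem \ref{rigid} we are in the situation of Example 2, so $\cV$ is the de Donder--Weyl subspace. For this subspace $U^*\wedge\cV=\Lambda^3U^*$. The primitive $\gamma$ of $\psi$ can therefore be chosen with values in $\cV$, and the submanifold is the de Donder--Weyl one. \bbox

\end{document}
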